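\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\CFL}{CFL}
\DeclareMathOperator{\ICFL}{ICFL}
\numberwithin{equation}{section}

\title{\Large\bf The parallel complexity of Lyndon factorizations\\
and inverse Lyndon factorizations of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apostolico and Crochemore showed that $n$ processors of a CRCW PRAM can compute
the Lyndon factorization of a word of length $n$ in time $O(\log n)$. We reduce
the time to $O((\log\log n)^2)$, deterministically, with the same number of
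processors and over any ordered alphabet. No deterministic comparison algorithm
with $n$ processors can do better than $\Omega(\log\log n)$. With randomization
and $n\log^{O(1)}n$ processors, the time becomes constant. The same bounds hold
for the maximal suffix and the least conjugate, which we also compute in
randomized time $O(\log\log n)$ with linear work. Inverse Lyndon factorizations
behave differently. Computing any one of them, and in particular the canonical
one, takes time $\Omega(\log n/\log\log n)$ even with polynomially many
processors.
\end{abstract}

\section{Introduction}\label{intro}

Every nonempty word $w$ is, in exactly one way, a nonincreasing product of
Lyndon words \cite{CFL}. This product is the Lyndon factorization $\CFL(w)$.
Duval's algorithm finds it in linear time, and also gives the maximal suffix
and the least conjugate of $w$ \cite{Duval}.

Mantaci, Restivo, Rosone and Sciortino observed that the suffixes starting in a
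Lyndon factor can be sorted by looking at that factor alone \cite{MRRS}. Thus the
factorization is a way of dividing a text among processors. In order to gain some
control over the sizes of the parts, Bonizzoni, De Felice, Zaccagnino and Zizza
introduced inverse Lyndon words and inverse Lyndon factorizations \cite{BDZZ}.
They singled out a canonical inverse Lyndon factorization $\ICFL(w)$ and computed
it in linear sequential time.

A parallel use of these factorizations requires that they be found in parallel.
Apostolico and Crochemore compute $\CFL(w)$ in time $O(\log n)$ with $n=|w|$
processors of a CRCW PRAM \cite{AC}. Daykin, Iliopoulos and Smyth use $n/\log n$
processors and time $O(\log n\log\log n)$, or $O(\log n)$ for a fixed alphabet
\cite{DIS}. The latter bounds were also obtained for the least conjugate
\cite{IS}. To our knowledge, the running time for $n$ processors has not been
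improved since. The factorization can be read off the suffix array \cite{HR}, but
sorting is at least as hard as parity, so this route takes time
$\Omega(\log n/\log\log n)$ \cite{BH}. (Suffix arrays have recently been built in
constantly many rounds in the MPC model \cite{MPC}, where the local computation
within a round is not charged.) String matching, on the other hand, takes
deterministic time $O(\log\log n)$ \cite{BG} and randomized constant time
\cite{CGGPR}.

This leads to the question studied here: {\em can a word be factorized about as
fast as a pattern can be matched, or is a nearly logarithmic time unavoidable?}
The answer depends on the factorization. Throughout, a factorization is output by
marking the first position of each factor, and letters are accessed only through
comparisons.

\begin{theorem}\label{det}
The Lyndon factorization, the maximal suffix and the least conjugate of a word of
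length $n$ can be computed deterministically in time $O((\log\log n)^2)$ with $n$
processors of a CRCW PRAM.
\end{theorem}

\begin{theorem}\label{rand}
There are Las Vegas CRCW PRAM algorithms which, with probability at least $1-1/n$,
compute
\begin{itemize}
\item[(1)] the Lyndon factorization, the maximal suffix and the least conjugate
in time $O(1)$ with $n\log^{O(1)}n$ processors;
\item[(2)] the maximal suffix and the least conjugate in time $O(\log\log n)$
with $n/\log\log n$ processors.
\end{itemize}
\end{theorem}

\begin{theorem}\label{lower}
A deterministic or Las Vegas CRCW PRAM with polynomially many processors which
outputs some inverse Lyndon factorization of each binary word needs time
$\Omega(\log n/\log\log n)$.
\end{theorem}

The last Lyndon factor of $w$ begins with the least letter of $w$. Hence
Valiant's bound for the maximum \cite{Valiant} shows that deterministic comparison
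algorithms with $n\log^{O(1)}n$ processors need time $\Omega(\log\log n)$. So
Theorem~\ref{det} is within a factor $\log\log n$ of the best possible time, and
randomization cannot be removed from Theorem~\ref{rand}(1). We do not close the
deterministic gap, and we do not obtain linear work for the whole factorization.
No attempt has been made to optimize constants.

The obstacle is the following. Suppose that we know the first $m$ letters of the
maximal suffix. By a familiar overlap argument, about $n/m$ positions remain
candidates for its start. Comparing them on $2m$ letters takes linear work, and
this doubling gives a logarithmic number of stages. We pass instead from $m$ to
$mt$ letters in one stage, where $t$ is a fixed power of $\min(m,n/m)$. A small
random sample tells us which pieces of text to compare, so that the order of all
nearby candidates can be inferred with linear work. To remove the randomness, each
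zone of the text uses its own address as the seed. The sample may then fail in
every zone, but whether it fails \emph{on an occurrence of the word we are looking
for} depends only on that word and on the seed. So either one such occurrence is
treated correctly, or these occurrences are so rare that we can afford to examine
all of them.

Several ingredients are classical. The elimination of overlapping candidates
underlies the earlier parallel algorithms on words, and our anchors are
content-defined positions in the spirit of the synchronizing sets of \cite{KK}.
We also use pairwise independent sampling \cite{CG} and random pivots
\cite{Reischuk}. Inverse Lyndon words have a positive role as well: our algorithm
cuts the text into inverse Lyndon words, whose factorizations are given by their
borders.

Section~\ref{prel} contains the notation, the known tools and some elementary
lemmas. The sampling procedure is in Section~\ref{sampling}. In
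Section~\ref{extend} we use it to extend a prefix of the maximal suffix.
Theorems~\ref{det}, \ref{rand} and \ref{lower} are proved in
Sections~\ref{factor}, \ref{random} and \ref{inverse}, respectively.

\section{Preliminaries}\label{prel}

\subsection{Words and factorizations}

Positions are numbered from $0$, and $w[i,j)$ is the factor of $w$ occupying the
positions $i,\ldots,j-1$. The lexicographic order is denoted by $\prec$. We write
$x\ll y$ if $x\prec y$ and $x$ is not a prefix of $y$. Reversing the order of the
alphabet gives the order $\prec_{in}$ and the Lyndon factorization $\CFL_{in}(w)$.
Computing $\CFL$ and computing $\CFL_{in}$ are thus the same problem, and we work
with $\CFL_{in}$. Logarithms are in base $2$.

\begin{definition}[\cite{BDZZ}]
A nonempty word is an \emph{inverse Lyndon word} if it is greater than all its
proper nonempty suffixes. An \emph{inverse Lyndon factorization} of $w$ is a
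factorization $w=v_1\cdots v_k$ into inverse Lyndon words with
$v_1\ll\cdots\ll v_k$.
\end{definition}

The Lyndon factors start exactly at the suffixes which are smaller than all longer
suffixes \cite{HR}. For the order $\prec_{in}$ this reads as follows.

\begin{lemma}\label{starts}
Let $0\le j<n=|w|$. A factor of $\CFL_{in}(w)$ starts at $j$ if and only if
$w[i,i+n-j)\preceq w[j,n)$ for all $i<j$.
\end{lemma}

\subsection{Windows, records and leaders}

We extend $w$ to the right by infinitely many copies of a letter $\bot$ smaller
than all the others. Let $S(i)$ be the infinite word starting at position $i$. Its
prefix of length $\ell$ is the \emph{window} $W(i,\ell)$. The words $S(i)$,
$i<|w|$, are ordered as the suffixes of $w$ are. Let $i_*$ be the start of the
maximal suffix, and let
\[
X_\ell=W(i_*,\ell).
\]
This is the greatest window of length $\ell$. When these notions are applied to a
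factor $v$ of $w$, the padding starts at the end of $v$.

\begin{definition}
A position $j<|w|$ is a \emph{record} if $S(j)\succ S(i)$ for all $i<j$. It is an
\emph{$\ell$-record} if $W(j,\ell)\succ W(i,\ell)$ for all $i<j$. The word $w$ is
\emph{$\ell$-maximal} if $W(0,\ell)=X_\ell$.
\end{definition}

Position $0$ is an $\ell$-record, every $\ell$-record is a record, and $i_*$ is
the last record. For $\ell\ge|w|$, the word $w$ is $\ell$-maximal exactly when it
is an inverse Lyndon word. The ``if'' part of item (2) below is in \cite{BDZZ}.

\begin{corollary}\label{borders}
\begin{itemize}
\item[(1)] A factor of $\CFL_{in}(w)$ starts at each record.
\item[(2)] If $w$ is an inverse Lyndon word of length $n$, a factor of
$\CFL_{in}(w)$ starts at $j<n$ if and only if $w[j,n)$ is a prefix of $w$.
\end{itemize}
\end{corollary}
\begin{proof}
Both items follow from Lemma~\ref{starts}. For (2), note that $w[0,n-j)$ is the
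greatest factor of length $n-j$.
\end{proof}

\begin{example}
Let $a<b$ and $w=babbabba$. The records are $0$ and $2$. They cut $w$ into the
inverse Lyndon words $ba$ and $bbabba$. The second has the border $bba$, and
$\CFL_{in}(w)=(ba,bba,bba)$.
\end{example}

\begin{lemma}\label{pieces}
Let $p$ be a record of $w$, let $p<q\le|w|$, and let $v=w[p,q)$.
\begin{itemize}
\item[(1)] If $j$ is a record of $v$, then $p+j$ is a record of $w$.
\item[(2)] If $w$ is $\ell$-maximal, then so is $v$.
\item[(3)] If $p$ is the only $\ell$-record of $w$ in $[p,q)$, then $v$ is
$\ell$-maximal.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For $i<j$, the suffix of $v$ at $j$ is greater and shorter than the one at
$i$. So they differ at a letter inside $v$, and $S(p+j)\succ S(p+i)$. As $p$ is a
record, so is $p+j$.

(2), (3) In both cases $W(i,\ell)\preceq W(p,\ell)$ for $p\le i<q$. The
inequality persists for the prefixes of length $\min(\ell,q-i)$. In $v$, the
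remaining letters of the first window are all equal to $\bot$.
\end{proof}

\begin{definition}
An \emph{$m$-leader} is a position at which $X_m$ occurs, such that $X_m$ occurs at
none of the $m$ preceding positions.
\end{definition}

Distinct $m$-leaders are at distance greater than $m$.

\begin{lemma}\label{overlap}
If $W(i,d)=X_d$, with $d\ge1$, then $S(i)\succ S(i+d)$. Consequently, every record
at which $X_m$ occurs is an $m$-leader. This applies to $i_*$, and to all records
of an $m$-maximal word.
\end{lemma}
\begin{proof}
Write $S(i+d)=X_d^eT$, where $e\ge0$ and $T$ does not begin with $X_d$. This is
possible because of the padding. The first $d$ letters of $T$ form a window, which
is smaller than $X_d$. Hence $S(i)=X_d^{e+1}T\succ X_d^eT$. If $X_m$ occurs at
$j-d$, with $1\le d\le m$, we get $S(j-d)\succ S(j)$, so $j$ is not a record.
\end{proof}

\subsection{Parallel primitives}\label{primitives}

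We use the CRCW PRAM in which an arbitrary one of several simultaneous writes
succeeds. Arithmetic on integers of $O(\log n)$ bits has unit cost. The following
results are known, and the algorithms are deterministic.

\begin{itemize}
\item[(P1)] The first marked cell in an array of size $k$ can be found in time
$O(1)$ with $k$ processors \cite{FRW}. Hence two words can be compared in time
$O(1)$, with as many processors as the shorter one has letters.

\item[(P2)] The maxima of all prefixes of a sequence of $k$ elements can be found
in time $O(\log\log k)$ with $k/\log\log k$ processors \cite{BSV}.

\item[(P3)] Given nonnegative integers $a_1,\ldots,a_k$, one can compute integers
$0=b_0\le\cdots\le b_k$ with $b_i-b_{i-1}\ge a_i$ and $b_k\le2\sum_i a_i$, in time
$O(\log\log k)$ with $k/\log\log k$ processors. For fixed $\varepsilon>0$, time
$O(1)$ suffices with $k^{1+\varepsilon}$ processors \cite{GZ} (see also
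\cite{KSS}). In particular, $s$ marked cells can be counted within a factor $2$
and moved to an array of size at most $2s$. We say that they are \emph{compacted}.

\item[(P4)] Given a text and a pattern of total length $k$ over a general
alphabet, the longest prefix of the pattern occurring at each text position can be
found in time $O(\log\log k)$ with $k/\log\log k$ processors \cite{GP}. One more
comparison per position gives the order between the pattern and each window of
the same length.
\end{itemize}

By (P2), every cell of an array can find the nearest marked cell on either side.
We also apply (P2) to $k$ words of length $\ell$, replacing each processor by a
team which uses (P1). The \emph{size} of this call is $k\ell$.

A \emph{basic step of size $n$} is a constant-time computation with $O(n)$
processors, or a batch of simultaneous calls to (P1)--(P4) of total size $O(n)$.
It can be executed in time $O(\lambda)$ with $\lceil n/\lambda\rceil$ processors,
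where $\lambda=\max(1,\log\log n)$. (A call to (P2) on fewer than $\lambda$ words is
executed by scanning them one after the other.) Unless we say otherwise, the calls
in a batch have equal sizes, so that processors are allocated by arithmetic on
their indices.

\section{Comparing many words by sampling}\label{sampling}

Comparing all pairs among $t$ words of length $m$ takes work $t^2m$ if it is done
directly. In this section we do it with work $O(tm)$, given a suitable seed.

Let $t\ge2$ and $m\ge t^{20}$. Let $Q$ be the least prime with $Q\ge t^7$. Since
$Q\le2t^7$, it can be found in constant time with $O(t^{14})$ processors. Put
$K=t^4$ and $\rho=\lceil Q/t\rceil$. We divide all words of length $2m$, in the
same way, into $Q$ consecutive \emph{chunks} of length $O(m/t^7)$, numbered
$0,\ldots,Q-1$.

\begin{definition}
A \emph{seed} is a pair $(\alpha,\beta)$ of residues modulo $Q$ with $\alpha\ne0$.
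Its \emph{sample} is
\[
R=\{(\alpha x+\beta)\bmod Q \mid 0\le x<\rho\}.
\]
The seed \emph{fits} two words of length $2m$ if they differ in fewer than $K$
chunks, or if $R$ contains the number of one of the first $K$ chunks in which they
differ.
\end{definition}

\begin{lemma}\label{fit}
Given two words, the fraction of the seeds which do not fit them is at most
$t^{-3}$.
\end{lemma}
\begin{proof}
Choose the seed uniformly. For $c\ne c'$, the pair
$(\alpha^{-1}(c-\beta),\alpha^{-1}(c'-\beta))$ is uniform among the pairs of
distinct residues. So the events $c\in R$ have probability $\rho/Q$ and
nonpositive covariances. If $|D|=K$, then $|D\cap R|$ has mean
$\mu=K\rho/Q\ge t^3$ and variance at most $\mu$. By Chebyshev's inequality, it is
zero with probability at most $1/\mu$.
\end{proof}

The next procedure never gives a wrong answer. Moreover, its success on an interval
of the list does not depend on the words outside that interval. Both properties
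will be needed.

\begin{proposition}\label{settle}
Let a seed and words $u_1,\ldots,u_k$ of length $2m$ be given, with $k\le4t$. In
$O(1)$ basic steps of size $mt$ one can declare some pairs $a<b$ \emph{settled}, and
decide for each of them whether $u_a\prec u_b$, $u_a=u_b$ or $u_a\succ u_b$. If the
seed fits every two of the words $u_a,u_{a+1},\ldots,u_b$, then $(a,b)$ is settled.
\end{proposition}
\begin{proof}
We proceed as follows.
\begin{itemize}
\item[(1)] Compare all pairs of words on each chunk in $R$. Write $a\sim_c b$ if
$u_a$ and $u_b$ agree on all chunks in $R\cap[0,c]$. For each $c$ this is an
equivalence relation.

\item[(2)] For each $a$ and each $c<Q$, find the least $b>a$ with $a\sim_c b$, if
there is one. Compare chunk $c$ of $u_a$ and $u_b$. If they differ there, call $c$
a \emph{mark} of $(a,b)$.

\item[(3)] Estimate the number of marks of each pair by (P3). Call the pair
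\emph{light} if the estimate is less than $2K$. A pair with fewer than $K$ marks is
light, and a light pair has fewer than $2K$ marks. Compact the set $E$ of all marks
of light pairs.

\item[(4)] Compare all pairs of words on each chunk in $E$. Declare $(a,b)$ settled
if all pairs $(a',b')$ with $a\le a'<b'\le b$ are light. For such a pair, report the
outcome of the first chunk in $R\cup E$ on which the words differ, and report
equality if there is none.
\end{itemize}

Suppose that $(a,b)$ is settled and that $c$ is the first chunk on which $u_a$ and
$u_b$ differ. We have to show that $c\in R\cup E$. If $c\notin R$, then
$a\sim_c b$. List the indices in $[a,b]$ which belong to this equivalence class.
Any two consecutive ones were compared on chunk $c$ in step (2), and at least one
of these comparisons found a difference. The pair concerned is light, so $c\in E$.

Every mark of a pair is a chunk on which the two words differ and which precedes
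all the differing chunks in $R$. So if the seed fits the pair, it has fewer than $K$
marks and is light. This gives the last assertion of the statement.

We have $|R|=O(t^6)$ and $|E|\le k^2K=O(t^6)$. Hence steps (1) and (4) compare
$O(t^2\cdot t^6\cdot m/t^7)=O(mt)$ pairs of letters. Step (2) compares at most
$2mk$ pairs. The remaining operations are conjunctions and searches for a first
element in tables of total size $O(k^2Q+k^4)=O(t^9)$, and $O(t^2)$ calls to (P3) on
arrays of size $Q$.
\end{proof}

\section{Extending the greatest window}\label{extend}

In this section $n,m,t$ are powers of two with
\begin{equation}\label{param}
t\ge2,\qquad t^{20}\le m,\qquad L:=mt\le n.
\end{equation}
We are given a nonempty word $w$ of length at most $n$ and an occurrence of $X_m$.
We look for an occurrence of $X_L$. The word \emph{leader} means $m$-leader.

\subsection{Anchors and zones}

A position $a$, possibly in the padding, is an \emph{anchor} if there is a leader at
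or before $a$, and the distance from the last such leader to $a$ is a multiple of
$m$. Leaders are anchors, and consecutive anchors are at distance at most $m$. Any
$m$ consecutive positions contain at most one leader, and so at most two anchors.
For an anchor $a$ we set $u_a=W(a,2m)$.

\begin{lemma}\label{sync}
Let $i,j$ be leaders with $W(i,\ell)=W(j,\ell)$, and let $0\le d\le\ell-m$. Then
$i+d$ is an anchor if and only if $j+d$ is an anchor.
\end{lemma}
\begin{proof}
For $0\le e\le d$, the word $X_m$ occurs at $i+e$ if and only if it occurs at
$j+e$. If $0<e\le m$, neither position is a leader. If $e>m$, the $m$ preceding
positions have offsets in $(0,e)$. So the leaders in $[i,i+d]$ and in $[j,j+d]$ have
the same offsets, and therefore so do the anchors.
\end{proof}

For $0\le z<n/L$, the interval $[zL,(z+1)L)$ is a \emph{zone}, and $[zL,(z+2)L)$ is
its \emph{range}. A zone contains at most $t$ leaders, and a range contains at most
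$4t$ anchors. Each zone will be given a seed.

\begin{definition}
A seed is \emph{good} if it fits $u_a$ and $u_b$ for all anchors $a,b$ in
$[i_*,i_*+L-2m]$. A zone is good if its seed is good.
\end{definition}

The algorithms do not know which seeds are good. The definition involves at most
$2t$ anchors, hence at most $2t^2$ pairs. Lemma~\ref{fit} therefore gives the
following bound.

\begin{lemma}\label{goodseeds}
The fraction of the seeds which are not good is at most $2/t$.
\end{lemma}

\subsection{Description of Find-pivot}

Algorithm \textbf{Find-pivot} receives a seed for each zone and returns a position
of $w$.

\begin{itemize}
\item[(1)] Find the occurrences of $X_m$, the leaders and the anchors.

\item[(2)] For each zone, apply Proposition~\ref{settle} to its seed and to the
words $u_a$, where $a$ runs in increasing order through the anchors of its range.

\item[(3)] For each zone, and for all leaders $i<j$ of its range, do the following.
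Let $d=j-i$. Call an anchor $a$ of the range \emph{matched} if $a+d$ is an anchor of
the range, the pair $(a,a+d)$ is settled, and $u_a=u_{a+d}$. Let $a$ be the first
unmatched anchor with $a\ge i$. (The last anchor of the range is unmatched.) We say
that $i$ \emph{eliminates} $j$ if $a\ge j$, or if $(a,a+d)$ is a settled pair of
anchors with $u_a\succ u_{a+d}$.

\item[(4)] For each zone, the \emph{survivors} are the leaders of its range which
were not eliminated in its execution of step (3). The survivors lying in the zone
itself are \emph{candidates}. The \emph{stretch} of a candidate is its distance to
the next survivor, or to the end $(z+2)L$ of the range if there is none.

\item[(5)] For each $h$, consider the candidates $i$ of all zones whose stretch is
in $[2^h,2^{h+1})$. If there are any, find the greatest of their windows
$W(i,2^{h+3})$ and call it $Y_h$.

\item[(6)] Return the position of the lexicographically greatest word $Y_h$.
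\end{itemize}

\subsection{Correctness and performance of Find-pivot}

\begin{lemma}\label{sound}
If $i$ eliminates $j$ and $X_\ell$ occurs at $j$, then $X_\ell$ occurs at $i$.
\end{lemma}
\begin{proof}
We use the notation of step (3). The words of the matched anchors in $[i,a)$ cover
this interval, so
\begin{equation}\label{agree}
W(i,a-i)=W(j,a-i).
\end{equation}
If $u_a\succ u_{a+d}$, then $S(i)\succ S(j)$ and the claim follows. If $a\ge j$, then
$W(i,d)=W(j,d)$. This proves the claim when $d\ge\ell$. When $d<\ell$ it gives
$W(i,d)=X_d$, so $S(i)\succ S(j)$ by Lemma~\ref{overlap}.
\end{proof}

\begin{lemma}\label{complete}
Let $\ell\le L$, and suppose that $X_\ell$ occurs at a leader $i$ of a good zone. In
the execution of step (3) for this zone, $i$ eliminates every leader $j$ with
$0<j-i\le\ell/2-m$.
\end{lemma}
\begin{proof}
Let $d$ and $a$ be as in step (3). We may assume $a<j$. Then
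\begin{equation}\label{inside}
a+d+2m\le i+2d+2m\le i+\ell,
\end{equation}
and in particular $a+d$ is in the range.

We first show that $a+d$ is an anchor. This is clear if $a=i$. Otherwise the anchor
preceding $a$ is at least $a-m$ and is matched, as are the earlier anchors from $i$
on. Hence $S(i)$ and $S(j)$ agree on their first $a-i+m$ letters, and
Lemma~\ref{sync} applies.

Next let $b$ be an anchor in $[a,a+d]$. Both $i$ and $i_*$ are leaders at which
$X_\ell$ occurs. By \eqref{inside} and Lemma~\ref{sync}, the position $b'=i_*+b-i$ is
an anchor in $[i_*,i_*+L-2m]$, and $u_{b'}=u_b$. Since the seed is good, it fits any
two such words $u_b$. By Proposition~\ref{settle}, the pair $(a,a+d)$ is settled.

Finally, $W(i,a-i)u_a$ is a prefix of $X_\ell$, so it is the greatest window of its
length. By \eqref{agree}, $u_a\succeq u_{a+d}$. Equality is excluded because $a$ is
unmatched.
\end{proof}

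\begin{proposition}\label{pivot}
\textbf{Find-pivot} takes $O(1)$ basic steps of size $n$. If $\ell\le L$ and $X_\ell$
occurs at a leader of some good zone, then $X_\ell$ occurs at the returned position.
\end{proposition}
\begin{proof}
Let $i$ be the first leader of that zone at which $X_\ell$ occurs. By
Lemma~\ref{sound}, $i$ is a candidate. By Lemma~\ref{complete} and the spacing of the
leaders, its stretch exceeds $\max(m,\ell/2-m)\ge\ell/4$. (If no survivor follows
$i$, the stretch exceeds $L$.) So the corresponding $h$ satisfies $2^{h+3}>\ell$, and
$Y_h$ begins with $X_\ell$. The word $Y$ chosen in step (6) either has $Y_h$ as a
prefix or satisfies $Y_h\ll Y$. In both cases the window of length $\ell$ at its
position is at least $X_\ell$, hence equal to $X_\ell$.

Step (1) uses (P4) and (P2). Step (2) has size $O(L)$ for each zone. Steps (3) and
(4) take constant time with $O(t^3)$ processors for each zone. Stretches lie in
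$(m,2L]$, so there are $O(\log t)$ values of $h$. For each of them we compact the
candidates, from an array with one cell for every $m$ positions. The stretches in a
zone add up to at most $2L$. Hence the windows in step (5) have total length $O(n)$.
One call to (P3) divides the processors among the $O(\log t)$ calls to (P2). In step
(6) we compare all pairs. For $h<h'$ this needs $2^{h+3}$ processors, and the sum
over all pairs is $O(L)$.
\end{proof}

\subsection{Using addresses as seeds}

\begin{proposition}\label{extension}
Assume \eqref{param} and $t^{20}\le n/m$. Given an occurrence of $X_m$, one can find
an occurrence of $X_L$ deterministically in $O(1)$ basic steps of size $n$.
\end{proposition}
\begin{proof}
There are $Z=n/L\ge t^{19}$ zones and $N=Q(Q-1)\le4t^{14}\le Z$ seeds. Number the
seeds from $0$, and give zone $z$ the seed $z\bmod N$. Each seed is used at most
$2Z/N$ times. By Lemma~\ref{goodseeds}, at most $4Z/t$ zones are not good. Together
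they contain at most $4Z$ leaders.

Run \textbf{Find-pivot}, and let $P$ be the window of length $L$ at the returned
position. Compare $P$ with all windows of length $L$ by (P4). If none is greater,
then $P=X_L$. Otherwise let $k<L$ be the length of the longest common prefix of $P$
and $X_L$. Every window between $P$ and $X_L$ has this prefix. Thus $k$ is the least
length of the longest common prefix of $P$ and a greater window. Moreover, the last
letter of $X_{k+1}$ is the greatest letter which follows an occurrence of $P[0,k)$.
So two calls to (P2) give $k$ and all occurrences of $X_{k+1}$.

The word $P$ does not begin with $X_{k+1}$. By Proposition~\ref{pivot}, $X_{k+1}$
occurs at no leader of a good zone. Hence it occurs at no more than $4Z$ leaders, and
$i_*$ is one of them. Compact these leaders and find the greatest of their windows
of length $L$. This window is $X_L$, and the call has size $O(ZL)=O(n)$.
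\end{proof}

\section{Computing the Lyndon factorization}\label{factor}

By Corollary~\ref{borders}, it suffices to cut $w$, at records, into inverse Lyndon
words. We first give two ways of cutting a word $v$ into pieces. In the two lemmas,
windows and records refer to $v$.

\subsection{Two cutting lemmas}

\begin{lemma}\label{double}
An $m$-maximal word $v$ can be cut at records into $2m$-maximal pieces in $O(1)$
basic steps of size $|v|$.
\end{lemma}
\begin{proof}
We may assume $m<|v|$. Find the $m$-leaders, and apply (P2) to their windows of
length $2m$. By Lemma~\ref{overlap}, all $2m$-records are leaders. The greatest
window before any given position occurs at a $2m$-record. So the $2m$-records are
exactly the leaders whose window exceeds those of all earlier leaders. Cut at these
positions and apply Lemma~\ref{pieces}(3).
\end{proof}

\begin{lemma}\label{cut}
Let $1\le L\le B\le|v|$. Suppose that for each $k$ with $kB<|v|$ we are given a
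position $p_k\in\{0\}\cup[kB,(k+2)B)$ such that
\[
W(p_k,L)\succeq W(i,L)\qquad\text{for } kB\le i<(k+1)B.
\]
In $O(1)$ basic steps of size $|v|$ one can cut $v$ at records so that every piece of
length at least $2B$ is $L$-maximal.
\end{lemma}
\begin{proof}
Compute $T_0=W(0,L)$ and $T_{k+1}=\max(T_k,W(p_k,L))$ by (P2). Whenever
$T_{k+1}\succ T_k$, let $f_k$ be the first position with $W(f_k,L)\succ T_k$, and let
$g_k$ be the first position with $W(g_k,L)\succeq T_{k+1}$. Both are $L$-records. All
windows starting before $kB$ are at most $T_k$, so
\[
kB\le f_k\le g_k\le p_k<(k+2)B.
\]
Hence $f_k$ and $g_k$ are found by calls to (P4) and (P1) of size $O(B)$. We cut $v$
at all these positions.

Let $v[p,q)$ be a piece which is not $L$-maximal. By Lemma~\ref{pieces}(3), there is
an $L$-record $r$ with $p<r<q$. Choose $k$ with $T_k\prec W(r,L)\preceq T_{k+1}$. Then
$f_k\le r$. Also $r\le g_k$, because $r$ is an $L$-record. No cut lies strictly
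between $p$ and $q$, so $f_k\le p$ and $q\le g_k$. Thus $q-p<2B$.
\end{proof}

Let $y_k=v[kB,\min(|v|,(k+2)B))$. Any position of a greatest window of length $L$ of
the word $y_k$ can serve as $p_k$. Indeed, passing from $v$ to $y_k$ increases no
window, and does not change those starting before $(k+1)B$.

\subsection{Description of Compute-CFL}

Algorithm \textbf{Compute-CFL} maintains a division of $w$ into pieces. Each piece
starts at a record of $w$ and has a \emph{label} $m$, a power of two, such that the
piece is $m$-maximal. Initially we cut at the $1$-records, using (P2), and all labels
are $1$.

A piece $v$ is \emph{finished} if $m\ge|v|$. In one \emph{round}, all unfinished
pieces are treated simultaneously. For such a piece, let $t$ be the largest power of
two with
\[
t^{40}\le\min(m,|v|/m).
\]
\begin{itemize}
\item[(1)] If $t=1$, apply Lemma~\ref{double}. The new pieces get the label $2m$.

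\item[(2)] If $t\ge2$, let $L=mt$ and $B=mt^{20}$. For each $k$, test whether $v[0,m)$
occurs in $y_k$. If it does not, set $p_k=0$. If it does, find a greatest window of
length $L$ of $y_k$ by Proposition~\ref{extension}, with $2B$ in the place of $n$, and
let $p_k$ be its position in $v$. Apply Lemma~\ref{cut}. The new pieces of length at
least $2B$ get the label $L$, and the others keep the label $m$.
\end{itemize}
When all pieces are finished, we match each piece against itself by (P4). We mark
the positions at which the suffix of the piece is also a prefix of it.

\subsection{Correctness and performance of Compute-CFL}

\begin{proposition}\label{correct}
\textbf{Compute-CFL} marks the starts of the factors of $\CFL_{in}(w)$. Its last piece
is the maximal suffix of $w$.
\end{proposition}
\begin{proof}
Consider case (2) of a round. The word $v[0,m)$ is the greatest window of length $m$
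of $v$. If it occurs in $y_k$, it is also the greatest such window of $y_k$, so
Proposition~\ref{extension} applies. If it does not, then $W(i,L)\prec W(0,L)$ for
$kB\le i<(k+1)B$. Thus the hypothesis of Lemma~\ref{cut} holds. By
Lemmas~\ref{pieces}, \ref{double} and \ref{cut}, each round preserves the stated
properties of the pieces and of the labels.

The finished pieces are inverse Lyndon words starting at records. So the last one is
greater than all the other suffixes of $w$. By Corollary~\ref{borders}(1), each piece
is a product of consecutive factors of $\CFL_{in}(w)$. By uniqueness, these form its
own factorization, which is given by Corollary~\ref{borders}(2).
\end{proof}

\begin{proposition}\label{rounds}
On a word of length $n$, all pieces are finished after $O(\log\log n)$ rounds.
\end{proposition}
\begin{proof}
Follow the piece $v$ containing a fixed position, as long as it is unfinished. Put
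\[
x=\log m,\quad y=\log(|v|/m),\quad \mu=\min(x,y),\quad
\theta=\max(1,\lfloor\mu/40\rfloor)\ge\mu/80 .
\]
A round has one of two effects. Either $x$ increases by $\theta$ and $y$ decreases by
at least $\theta$, or $\mu\ge40$, $x$ is unchanged, and the new value of $y$ is less
than $1+20\theta\le21\mu/40$. So $x$ never decreases and $y$ never increases.

While $x<y$, a round either makes $y\le x$ or increases $x$ by at least
$\max(1,x/80)$. Since $x<\log n$, this lasts $O(\log\log n)$ rounds. Once $y\le x$,
each round multiplies $y$ by at most $79/80$. After $O(\log\log n)$ further rounds we
have $y\le1$, and the piece is finished after at most one more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
Put one processor at each position. At the start of a round, it finds the ends of its
piece by (P2). A piece $v$ is then treated by its own $|v|$ processors. In case (2)
there are $\lceil|v|/B\rceil$ calls of size $O(B)$, and $B\le|v|$. So a round
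consists of $O(1)$ basic steps of size $|v|$ for each piece, and takes time
$O(\log\log n)$. Propositions~\ref{correct} and \ref{rounds} give the result for
$\CFL_{in}(w)$ and for the maximal suffix.

The maximal suffix of $ww$ starts in the first copy of $w$, since each suffix starting
in the second copy is a proper prefix of a longer suffix. Its first $|w|$ letters
are therefore the greatest conjugate of $w$. Reversing the order of the alphabet
gives $\CFL(w)$ and the least conjugate.
\end{proof}

\section{Randomized algorithms}\label{random}

With a random seed, the condition $t^{20}\le n/m$ is no longer needed. A random pivot
also lets us start from a large $m$. Together these reduce the number of stages to a
constant.

\subsection{The maximal suffix with linear work}

\begin{proposition}\label{randmax}
A randomized algorithm, taking $O(1)$ basic steps of size $|w|$, either finds the
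maximal suffix of $w$ or reports failure. The probability of failure is at most $1/2$,
and is $O(|w|^{-1/80})$.
\end{proposition}
\begin{proof}
Let $t\ge2^8$ be the least power of two such that $n=t^{80}\ge|w|$. Then $n=O(|w|)$.
Put $m=n^{1/4}=t^{20}$.

Draw $n^{3/4}$ positions of $[0,n)$ independently and uniformly, and find the greatest
of their windows of length $m$. Call it $P$. Fix $\sqrt n$ positions with the greatest
windows, breaking ties arbitrarily. The probability that none of them is drawn is at
most $e^{-m}$. Otherwise, fewer than $\sqrt n$ positions have a window greater than
$P$. Find these by (P4). Divide $[0,n)$ into intervals of length $m$, and compact those
which contain such a position. Report failure if the resulting array has size greater
than $2\sqrt n$. The windows starting in the selected intervals have total length
$O(\sqrt n\,m^2)=O(n)$. The greatest among them and $P$ is $X_m$.

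Now run \textbf{Find-pivot}, with one uniformly random seed for all zones. By
Lemma~\ref{goodseeds}, all zones are good with probability at least $1-2/t$. Since $i_*$
is a leader, Proposition~\ref{pivot} then gives an occurrence of $X_{mt}$. We check by
(P4) that no window of length $mt$ is greater, and report failure otherwise. Replace
$m$ by $mt$ and repeat. After $60$ calls we have $X_n$, which occurs only at $i_*$. The
probability of failure is at most $120/t+\exp(-n^{1/4})$.
\end{proof}

A constant number of repetitions brings the probability of failure below $1/|w|$.
Together with the reduction to $ww$, this proves Theorem~\ref{rand}(2).

\subsection{Basic steps in constant time}

Call a Las Vegas procedure \emph{fast} if, on inputs of size $s\le n$, it uses
$s\log^{O(1)}n$ processors and finishes in constant time with probability at least
$1/2$. By running $O(\log n)$ copies simultaneously, we make its probability of failure
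smaller than any fixed power of $1/n$. Thus polynomially many calls to fast procedures
all succeed with probability at least $1-1/n$.

The following lemma combines known techniques: the sampling of \cite{Reischuk}, the
reduction of prefix matching to string matching in \cite{Breslauer}, and the Las Vegas
algorithm of \cite{CGGPR}, which finds all occurrences of a pattern in constant expected
time with linearly many processors.

\begin{lemma}\label{fast}
There are fast procedures for (P2) and (P4).
\end{lemma}
\begin{proof}
Consider $k$ elements, made distinct by their indices. The maximum of $k^{3/4}$ elements
can be found in constant time with $k$ processors \cite{SV}. Apply this to a random sample.
With probability $1-o(1)$, at most $k^{1/3}$ elements are at least as large as the result.
Each of them writes itself in a random cell of an array of size $\lceil k^{3/4}\rceil$.
With probability $1-o(1)$, the true maximum is alone in its cell. Find the maximum of the
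array and check it against all the elements. Bounded values of $k$ are treated directly.
For (P2), find in this way the maxima of all dyadic intervals. Each prefix is a union of
$O(\log k)$ such intervals, and we compare all pairs of their maxima.

For (P4), let $P$ be the pattern. We treat all $h$ with $2^h\le|P|$ simultaneously. Find
the occurrences of $Y=P[0,2^h)$ by \cite{CGGPR}. It suffices to compute, at each of them,
the longest match with $P'=P[0,\min(|P|,2^{h+1}))$. Divide the text into intervals of
$\lceil2^{h-1}\rceil$ positions, and give each interval $O(2^h)$ processors. If an interval
contains one occurrence, use (P1). If it contains several, they form an arithmetic
progression whose difference $\pi$ is the least period of $Y$, by the periodicity lemma.
Let $e$ be the length of the longest prefix of $P'$ with period $\pi$. Let $f$ be the first
text position, after the first occurrence, at which the period $\pi$ breaks or the text
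ends. It is enough to search for $f$ within distance $2^{h+2}$. At an occurrence $i$ with
$f-i\ne e$, the match has length $\min(e,f-i)$. At most one occurrence remains, and for it
we use (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rand}(1)]
We first check that the algorithm of Proposition~\ref{randmax} has a fast implementation.
By Lemma~\ref{fast}, only the calls to (P3) need attention. With the notation of that
proposition, they are of two kinds. There are $O(t^2)$ calls on arrays of size $O(t^7)$ in
each zone, and the zone has at least $t^{21}$ processors. There are also $O(\log n)$ calls
on arrays of size $O(n^{3/4})$. In both cases we have enough processors for the constant-time
version of (P3) with $\varepsilon=1/4$. This settles the maximal suffix and the least
conjugate.

For the factorization, apply Lemma~\ref{cut} to $w$ with $B=L$, simultaneously for all
powers of two $L\le|w|$. As $p_k$ take the start of the maximal suffix of $y_k$. Cut $w$ at
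all the records obtained in this way. Let $v$ be a resulting piece with $|v|\ge2$, and
choose $L$ with $2L\le|v|<4L$. The cuts made for this $L$ alone give a piece which contains
$v$. It has length at least $2L$, so it is $L$-maximal. As $v$ starts at a record of $w$,
it starts at a position whose suffix in $w$ is at least that of the larger piece. Hence,
for every $\ell\le\min(L,|v|)$, the prefix of $v$ of length $\ell$ is at least the prefix of
the larger piece of that length, which in turn is at least each factor of $v$ of length
$\ell$. So $v$ is $L$-maximal.

Two applications of Lemma~\ref{double} now cut $v$ into $4L$-maximal pieces, which are
inverse Lyndon words. We conclude by marking their borders, as in
Proposition~\ref{correct}. The whole computation consists of $O(1)$ batches of fast
procedures, each batch of total size $O(|w|\log|w|)$.
\end{proof}

\section{Inverse Lyndon factorizations are harder}\label{inverse}

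The factors of $\ICFL(w)$ are products of consecutive factors of $\CFL_{in}(w)$
\cite{BDZZ}. One might therefore expect to obtain the former quickly from the latter. The
next lemma shows that the first cut can depend on the parity of the number of factors.

\begin{lemma}\label{pairs}
Let $a<b$, and let $w=z_1\cdots z_h$, where $z_i=ba^{j_i}$ and $j_1>\cdots>j_h\ge1$. The only
inverse Lyndon factorization of $w$ is
\[
(z_1z_2,\ z_3z_4,\ \ldots,\ z_{h-1}z_h)\qquad\text{or}\qquad
(z_1,\ z_2z_3,\ \ldots,\ z_{h-1}z_h),
\]
according as $h$ is even or odd.
\end{lemma}
\begin{proof}
An inverse Lyndon factorization $(v_1,\ldots,v_k)$ exists by \cite{BDZZ}. Since $v_1$ begins
with $b$ and $v_1\ll\cdots\ll v_k$, every factor begins with $b$. So it is a product of
consecutive words $z_i$. A word beginning with $z_iz_{i+1}b$ is smaller than its suffix
beginning with $z_{i+1}b$, because $z_i$ begins with $z_{i+1}a$. Hence a factor consists of
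at most two words $z_i$. A single $z_i$ is a prefix of every earlier one. So it cannot be a
factor $v_s$ with $s>1$, since $v_{s-1}\ll v_s$.
\end{proof}

\begin{example}
The word $baaabaaba$ has the inverse Lyndon factorization $(baaa,baaba)$. If we put $baaaa$
in front of it, we get $(baaaabaaa,baaba)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{lower}]
A CRCW PRAM with polynomially many processors, even a nonuniform one, needs time
$\Omega(\log k/\log\log k)$ to compute the parity of $k$ bits \cite{BH}. The same holds for
Las Vegas algorithms: run $k+1$ independent copies, and fix random choices for which some
copy finishes in time on every input.

Given bits $x_1,\ldots,x_k$, put
\[
r=2k,\qquad B_i=4(k+1-i),\qquad c_i=r+x_i,\qquad A_i=r(r+1)B_i/c_i .
\]
Each $A_i$ is an integer. Encode $x_i$ by the product of $c_i$ words of the form $ba^j$, of
lengths
\[
A_i+c_i-1,\quad A_i+c_i-3,\quad\ldots,\quad A_i-c_i+1 .
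\]
These lengths are strictly decreasing and lie between $rB_i-r\ge2$ and $(r+1)B_i+r-1$.
Moreover,
\[
(rB_i-r)-\bigl((r+1)B_{i+1}+r-1\bigr)=2r-B_{i+1}+1>0 .
\]
So the product $w$ of the $k$ encodings has the form required in Lemma~\ref{pairs}, with
$h=kr+\sum_ix_i$.

The encoding of $x_i$ has length $r(r+1)B_i$, whatever the value of $x_i$. Hence
$|w|=\Theta(k^4)$, each letter of $w$ depends on a single bit, and $w$ can be written in
constant time. By Lemma~\ref{pairs}, the position following the first word $ba^j$ is marked
exactly when $h$ is odd. As $r$ is even, this gives the parity of $x_1,\ldots,x_k$.
\end{proof}

\end{document}
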